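# Internal Synchronization From Synchronized Chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duane has argued that synchronized chaos is "meaningful" because a system can synchronize with an external partner only if its own variables are synchronized with one another. That hypothesis has rested on examples. We prove it, as a sharp inequality, for finite-dimensional flows whose invariant measure may be singular and non-ergodic. If variables $X$ drive a copy of the remaining variables $Y$ into synchrony at rate $\lambda$, the equal-time mutual information of $X$ and $Y$ has an explicit positive lower bound. For one driving variable the bound is $(\lambda d)^2/2\beta^2$ to leading order, where $d$ is the information dimension of $Y$ and $\beta$ is the gain of the feedback loop between $X$ and $Y$. For a uniformly contracting response, $X$ also explains a definite fraction of the variance of $Y$. For sporadic and diffusive coupling we find the greatest rate attainable with no internal correlation. Finally, the strict form of the hypothesis, which demands a functional relationship among the variables, is shown to fail for a smooth chaotic flow in three dimensions.

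## 1. Introduction

Pendulum clocks on a shared support fall into step, and so, less obviously, do chaotic systems that share a single variable [1]. Weather forecasting depends on the second fact, since a model must follow the atmosphere while receiving only part of its state. What must a system be like if it can be followed in this way?

An answer is central to Duane's account of Jung and Pauli's "synchronicity" [2]. He identifies the meaning of a coincidence with synchronization *within* each participating system, and hypothesizes that such internal synchronization is required for synchronization *between* systems [2,3]. The evidence comes from particular field theories and from the Lorenz system. Internal synchronization is understood sometimes as a fixed functional relationship, or generalized synchronization [4], and sometimes as partial synchronization, the opposite of independence. To our knowledge neither version has been proved or refuted in general for flows.

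Several lines of work come close. Known necessary conditions for exponential synchronization concern stabilizability and contraction metrics, rather than statistics [5]. Conditional Lyapunov exponents have been proposed as measures of self-organization [6], and Lyapunov exponents have been used to bound rates of information exchange [7]. The flow of information between subsystems, or "learning rate," is well understood for smooth probability densities [8–10]. For Langevin systems it has been bounded in terms of dissipation and Fisher information [11]. These results do not bound the equal-time dependence between variables from below, and the formulas for densities do not apply on a fractal attractor.

Here we settle both versions, taking external synchronization in the usual sense of negative conditional exponents. The statistical version is true for continuous driving, with a bound that is attained and is unaffected by transient growth of the synchronization error. The functional version is false.

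The next section treats uniformly contracting responses, as in the Lorenz system. Section 3 gives the main theorem, which assumes only negative conditional exponents. In Section 4 we consider the weaker couplings used in data assimilation. The counterexample occupies Section 5, and the concluding section discusses what remains open. The treatment of singular measures is in the Appendix.

## 2. Internal Correlation in Uniformly Synchronizing Systems

Consider a "real" system and a response coupled to it by the Pecora–Carroll scheme [1]:

$$\dot x=f(x,y),\qquad \dot y=g(x,y),\qquad\qquad \dot y'=g(x,y'),\tag{1}$$

with $x\in\mathbb R^m$, $y,y'\in\mathbb R^n$ and $F=(f,g)$ of class $C^1$. Let $\mu$ be an invariant probability measure of the real system, with finite second moments and support $A$, and let $\varphi_t$ be the flow on $A$. We assume throughout that $DF$ is bounded and uniformly continuous on the convex hull of $A$, as is automatic when $A$ is compact. Suprema of derivatives are taken over this hull. We write $z=(x,y)$, and $(X_t,Y_t)$ for the stationary process with $(X_0,Y_0)=(X,Y)\sim\mu$.

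Let $\Lambda(M)$ be the largest eigenvalue of $(M+M^T)/2$. Choose $\beta>0$ and real $\alpha_\pm$ with

$$\beta^2\ge\sup\|f_y\|\,\sup\|g_x\|,\qquad 2\alpha_\pm\ge\sup\Lambda(\pm f_x)+\sup\Lambda(\mp g_y).$$

After multiplying $x$ by a constant, we may assume $\|f_y\|,\|g_x\|\le\beta$. Let $q_\pm$ solve

$$\dot q=\beta^2+2\alpha_\pm q+q^2,\qquad q(0)=0,$$

on its maximal interval $[0,\tau_\pm)$, and put $Q_\pm(t)=\int_0^tq_\pm$. Our bounds involve the function

$$\Phi(u)=\sup_{0\le t<\tau_-}\,[ut-Q_-(t)]=\int_0^u\frac{(u-q)\,dq}{\beta^2+2\alpha_-q+q^2},\qquad u>0,\tag{2}$$

where the integral is read as $+\infty$ if the denominator vanishes in $(0,u)$. Thus $\Phi>0$, and $\Phi(u)\sim u^2/2\beta^2$ for small $u$.

We need a finite-time form of the cone estimate familiar from the theory of inertial manifolds [12].

**Lemma 1.** *Let $(\xi,\eta)$ be a solution of the variational equation, or the difference of two trajectories in $A$, with $\xi(0)=0\ne\eta(0)$. Then for $0\le t<\tau_\pm$,*

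$$\beta|\xi(\pm t)|\le q_\pm(t)|\eta(\pm t)|,\qquad |\eta(\pm t)|\ge e^{-t\sup\Lambda(\mp g_y)-Q_\pm(t)}|\eta(0)|.$$

*Proof.* A difference of trajectories obeys the variational equation with $DF$ averaged along the chord, and averaging preserves our bounds. So in both cases, in the sense of Dini derivatives along time $\pm t$,

$$|\xi|'\le\sup\Lambda(\pm f_x)|\xi|+\beta|\eta|,\qquad |\eta|'\ge-\sup\Lambda(\mp g_y)|\eta|-\beta|\xi|.$$

While $\eta\neq0$, the ratio $p=\beta|\xi|/|\eta|$ satisfies $p'\le\beta^2+2\alpha_\pm p+p^2$, so $p\le q_\pm$. Integrating the second inequality gives the lower bound, which keeps $\eta$ from vanishing. ∎

**Theorem 1.** *If $\sup\Lambda(g_y)\le-\lambda<0$, then*

$$\mathbb E|Y-\mathbb E(Y|X)|^2\le e^{-2\Phi(\lambda)}\,\mathbb E|Y-\mathbb EY|^2.\tag{3}$$

*Proof.* Draw two states $(X,Y)$ and $(X,\tilde Y)$ from $\mu$, conditionally independent given their common $X$. Run both backward under the real dynamics. By Lemma 1,

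$$e^{2\lambda t-2Q_-(t)}\,\mathbb E|Y-\tilde Y|^2\le\mathbb E|Y_{-t}-\tilde Y_{-t}|^2=2\,\mathbb E|Y_{-t}-\mathbb E(Y_{-t}|X)|^2 .$$

By stationarity the right side is at most $2\mathbb E|Y-\mathbb EY|^2$. On the left, $\mathbb E|Y-\tilde Y|^2=2\mathbb E|Y-\mathbb E(Y|X)|^2$. Now optimize over $t$. ∎

When $\Phi(\lambda)=\infty$, $Y$ is a function of $X$, as under the spectral gap condition for an inertial manifold. Theorem 1 says how much of that conclusion survives without a gap.

The Lorenz system

$$\dot z_1=\sigma(z_2-z_1),\qquad\dot z_2=\rho z_1-z_2-z_1z_3,\qquad\dot z_3=-bz_3+z_1z_2$$

illustrates the result. With $z_1$ as the drive, $\Lambda(g_y)=-\min(1,b)$. With $z_2$ as the drive, $g_y$ is triangular, and $\sup\Lambda(g_y)<0$ on bounded sets once $z_3$ is rescaled. So each of these variables must explain part of the variance of the others. By contrast, $z_3$ explains none of the variance of $(z_1,z_2)$ under a symmetric invariant measure. This is the pattern noted in [2].

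## 3. Internal Sync From Negative Conditional Exponents

Most synchronizing responses contract only on average. Let $\Psi_t(z)$ solve $\dot\Psi=g_y(\varphi_tz)\Psi$ with $\Psi_0=\mathrm{Id}$. The largest conditional exponent is

$$\chi_Y(z)=\lim_{t\to\infty} t^{-1}\log\|\Psi_t(z)\|.$$

Define $\chi_X$ likewise from $f_x$. We measure internal synchronization by the mutual information $I=I(X;Y)\in[0,\infty]$, which vanishes exactly when $X$ and $Y$ are independent. With $\nu$ the law of $Y$, let

$$d_Y=\limsup_{\varepsilon\to0}\frac{\mathbb E\log\nu(B(Y,\varepsilon))}{\log\varepsilon}\le n$$

be its upper information dimension, and define $d_X\le m$ in the same way. Variables that move have positive dimension:

**Lemma 2.** *One has $d_Y\ge\mu(g\ne0)$. If $m=1$ and $f\neq0$ almost everywhere, then $X$ has a density.*

*Proof.* The set $\{g\ne0\}$ is a countable union of sets $E$ of the following kind: for some coordinate $i$, some sign and some $v,s>0$, one has $\pm g_i(\varphi_tz)\ge v$ for all $z\in E$ and $0\le t\le s$. For an interval $J$, an orbit segment of duration $s$ spends time at most $|J|/v$ in $E\cap\{y_i\in J\}$. By invariance, that set has measure at most $|J|/(vs)$.

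The $y$-marginal $\nu_E$ of $\mu|_E$ therefore gives mass $O(\varepsilon)$ to balls of radius $\varepsilon$. The ratio $\nu_E(B(y,\varepsilon))/\nu(B(y,\varepsilon))$ has a positive limit $\nu_E$-almost everywhere. So $\nu$ has lower local dimension at least 1 at those points, and Fatou's lemma gives the first claim. The same interval estimate, applied to $x$, gives the second. ∎

**Theorem 2.** *Suppose that $\chi_Y\le-\lambda<0$ almost everywhere and $\mu(g\neq0)>0$. Then for every positive $k\ge\min(d_X,d_Y)$,*

$$I(X;Y)\ \ge\ k\,\Phi\!\left(\frac{\lambda d_Y}{k}\right)\ >\ 0.\tag{4}$$

*If also $\chi_X\le\kappa$ almost everywhere and $\kappa d_X<\lambda d_Y$, then $I(X;Y)=\infty$.*

For one driving variable, (4) gives $I\ge\Phi(\lambda d_Y)$. More complex motion thus requires more internal coherence if it is to be followed through one channel. For a cruder bound, put $L=\sup\|DF\|$ and take $\beta=\alpha_-=L$ and $k=d_Y$. Since $\lambda\le L$, this gives $I\ge d_Y\lambda^2/8L^2$.

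The proof uses the lagged information $I_t=I(X_0;Y_t)$. For a well-behaved density, changing variables from $y_0$ to $y_t$ at fixed $x_0$ gives $I_t=I-\mathbb E\log\det(\partial y_t/\partial y_0)$. The slope at $t=0$, which is the information flow of [9,10], is then minus the sum of the conditional exponents. The following substitute, proved in the Appendix, needs no density.

**Proposition 1.** *Suppose $I<\infty$. Then $I_t$ is finite on $(-\tau_-,\tau_+)$ and has a derivative $T$ at $t=0$. Moreover:*

*(a) $I_t\le I+Tt+d_YQ_+(t)$ for $0\le t<\tau_+$;*

*(b) $T\ge-\kappa d_Y$ whenever $\chi_Y\le\kappa$ almost everywhere.*

*Proof of Theorem 2.* We may assume $I<\infty$. By (b), $T\ge\lambda d_Y$, which is positive by Lemma 2.

Reversing time replaces $I_t$ by $I_{-t}$ and interchanges $\alpha_+$ and $\alpha_-$. Exchanging the roles of $X$ and $Y$ does the same, since $I(Y_0;X_t)=I_{-t}$, and it also replaces $d_Y$ by $d_X$. Applying (a) to these two systems gives

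$$0\le I_{-t}\le I-Tt+\min(d_X,d_Y)\,Q_-(t),\qquad0\le t<\tau_-.$$

Hence

$$I\ge k\,\Phi(T/k),\tag{5}$$

and (4) follows because $\Phi$ is increasing. Finally, (b) for the exchanged system gives $T\le\kappa d_X$. So finiteness of $I$ forces $\lambda d_Y\le\kappa d_X$. ∎

**The bounds are sharp.** For $0<\lambda<\beta$, the system

$$\dot x=\lambda x-\beta y,\qquad\dot y=\beta x-\lambda y\tag{6}$$

preserves area and the quantity $x^2-2(\lambda/\beta)xy+y^2$. It therefore preserves the Gaussian measure with unit variances and correlation $\lambda/\beta$. Here $\alpha_-=-\lambda$, and (2) gives

$$\Phi(\lambda)=-\tfrac12\log(1-\lambda^2/\beta^2)=I(X;Y).$$

Both (3) and (4) are equalities. Independent copies of (6) give equality for every $m=n$.

The quadratic dependence on $d_Y$ for a scalar drive is also correct. Let $M_0$ be an $n\times n$ Jordan block with eigenvalue $-1$ and cyclic vector $v$, and let $W>0$ solve $M_0W+WM_0^T=-vv^T$. The matrix $M=\lambda W^{-1/2}M_0W^{1/2}$ has the form $J-n\lambda ee^T$, with $J=O(\lambda)$ skew and $|e|=1$. For $r=n\lambda<1$, the system

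$$\dot x=rx-(e+rJe)\cdot y,\qquad\dot y=xe+My$$

preserves the Gaussian with $\operatorname{Var}X=1$, $\operatorname{Cov}Y=\mathrm{Id}$ and $\mathbb E(XY)=re$, because its matrix times this covariance is skew. All conditional exponents equal $-\lambda$, while $d_Y=n$, $\beta=1+O(\lambda^4)$ and $\alpha_-=O(\lambda)$. So $I=-\frac12\log(1-n^2\lambda^2)$, and $I/\Phi(n\lambda)\to1$ as $\lambda\to0$.

## 4. Machine Perception With Sporadic or Diffusive Coupling

A forecast model is not slaved continuously to its observations, and the distinction matters. The chaotic torus map $(x,y)\mapsto(3x+y,-x)$ has independent coordinates under Lebesgue measure, yet a response driven by $x$ synchronizes in one step (cf. [13]). We therefore ask how much synchronization a weaker coupling can achieve with no internal correlation.

In *sporadic* coupling [14], a full copy $(x',y')$ runs freely, except that $x'$ is reset to $x$ at intervals $h$. In *diffusive* coupling, or nudging,

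$$\dot x'=f(x',y')+K(x-x'),\qquad\dot y'=g(x',y').$$

We say that the copy synchronizes at rate $\lambda$ if the linearized error has largest Lyapunov exponent at most $-\lambda$ per unit time, almost everywhere.

**Theorem 3.** *Assume $\mu(g\ne0)>0$, and define a threshold $\lambda_0$ as follows.*

*(i) For sporadic coupling with $h<\tau_+$, let $\lambda_0=Q_+(h)/h$.*

*(ii) For diffusive coupling, assume that $X$ has a density and that $K'=K-2\alpha_+\ge2\beta$. Let $\lambda_0=\frac12\big(K'-\sqrt{K'^2-4\beta^2}\big)$.*

*If the copy synchronizes at a rate $\lambda>\lambda_0$, then (4) holds with $\lambda-\lambda_0$ in place of $\lambda$. Neither threshold can be lowered in general.*

For frequent observations $\lambda_0\sim\beta^2h/2$, and for strong nudging $\lambda_0\sim\beta^2/K$. By Lemma 2, the density assumption is automatic for a single observed variable whose velocity is almost never zero.

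*Proof.* Appendix A.3 shows that $T\ge(\lambda-\lambda_0)d_Y$ when $I<\infty$. The bound then follows from (5).

For sharpness, take the harmonic oscillator $\dot x=-\beta y$, $\dot y=\beta x$ with the standard Gaussian measure. Then $I=0$, $\alpha_+=0$ and $q_+(t)=\beta\tan\beta t$. Between resets the error is multiplied by $\cos\beta h=e^{-Q_+(h)}$. Under nudging its exponents are the roots of $s^2+Ks+\beta^2$. In both cases the rate is exactly $\lambda_0$. ∎

The extremal examples so far are linear. Appendix A.4 shows that these thresholds, and the leading term $\lambda^2/2\beta^2$ in (4), remain optimal among ergodic systems of positive entropy.

## 5. Partial Sync vs. Generalized Sync

One might hope to strengthen statistical dependence to a functional relationship. This is impossible even for three variables with a scalar drive.

**Theorem 4.** *For every $\lambda>0$ there is a compactly supported $C^\infty$ function $f$ such that*

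$$\dot x=f(x,y_1,y_2),\qquad\dot y_1=x-\lambda y_1,\qquad\dot y_2=y_1-\lambda y_2\tag{7}$$

*has a compactly supported ergodic invariant probability measure with positive entropy and a bounded density on $\mathbb R^3$.*

The response in (7) synchronizes from every initial condition, with both conditional exponents equal to $-\lambda$. Yet the measure gives no mass to any surface, or to the graph of any measurable function. No variable is a function of the other two, even for a positive fraction of the time. The bounded density and compact support make $I$ finite, so Theorem 2 gives $0<I<\infty$.

*Proof.* Berger and Turaev [15] proved that the closed unit disk $\mathbb D$ has area-preserving $C^\infty$ diffeomorphisms $S$ of positive metric entropy, arbitrarily $C^\infty$-close to the identity. By Pesin's theorem [16], such a map has an ergodic component $E$ of positive area and positive entropy.

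Extend $S-\mathrm{Id}$ to a small compactly supported smooth function on $\mathbb R^2$. Put $S_\theta=\mathrm{Id}+s(\theta)(S-\mathrm{Id})$, where $s:[0,2\pi]\to[0,1]$ is smooth, equal to 0 near 0 and to 1 near $2\pi$. The equations

$$\dot\theta=1,\qquad\dot w=(\partial_\theta S_\theta)(S_\theta^{-1}w)$$

define a smooth flow on $\mathbb S^1\times\mathbb R^2$ with return map $S$. The suspension of normalized area on $E$ is ergodic, has positive entropy and bounded density, and is supported in $\mathbb S^1\times\mathbb D$.

Consider the observable $u=w_1+(3+w_2)\cos\theta$. When $S=\mathrm{Id}$,

$$(u,\dot u,\ddot u)=\big(w_1+(3+w_2)\cos\theta,\ -(3+w_2)\sin\theta,\ -(3+w_2)\cos\theta\big)$$

embeds $\mathbb S^1\times\{|w|\le2\}$ in $\mathbb R^3$. Embeddings of a compact manifold form a $C^1$-open set, so $(u,\dot u,\ddot u)$ is still an embedding when $S$ is close enough to the identity. We may therefore use

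$$y_2=u,\qquad y_1=\dot u+\lambda u,\qquad x=\ddot u+2\lambda\dot u+\lambda^2u$$

as coordinates. In them the flow has the form (7). Cutting off $f$ outside a neighborhood of the image of $\mathbb S^1\times\mathbb D$ completes the construction. ∎

## 6. Summary and Concluding Remarks

The relationship between internal and external synchronization proposed in [2,3] holds in a precise statistical form. A flow that can be followed exponentially fast by continuous replacement of some variables must correlate those variables with the rest (Section 3). Under uniform contraction the correlation is visible in ordinary variances (Section 2). Weaker couplings escape the requirement only up to an explicit rate (Section 4). No instantaneous functional relationship is required (Section 5).

Some gaps remain. On many strange attractors $I$ is infinite because of fine-scale structure alone, and our only bound at macroscopic resolution, Theorem 1, needs uniform contraction. We have not removed the density assumption in Theorem 3(ii). Nor do the results cover infinite-dimensional fields, where the coincidence of oscillon positions studied in [3] is much weaker than exponential synchronization. Within these limits, if meaning is identified with internal correlation, its presence in synchronized chaos is a theorem.

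## Appendix: On Information Flow for Singular Measures

### A.1 A substitute for the logarithm of the determinant

We compare the masses of small ellipsoids and average over scales. The method is in the spirit of the entropy–dimension theory of Ledrappier and Young [17] and the local entropy averages of Hochman and Shmerkin [18], but uses none of their results.

A *frame* is a measurable map $R:A\to GL_n(\mathbb R)$ with $R$ and $R^{-1}$ bounded. It is *simple* if it takes finitely many values. Every frame is a uniform limit of simple ones. With $B$ the closed unit ball, define the functions of $z$

$$\ell_R(r)=-\log\nu\big(y+e^{-r}R(z)B\big),\qquad\ell(r)=\ell_{\mathrm{Id}}(r).$$

For $\varepsilon\le\varepsilon'$,

$$\int\frac{\nu(B(y,\varepsilon'))}{\nu(B(y,\varepsilon))}\,d\nu(y)=\int d\nu(y')\int_{B(y',\varepsilon')}\frac{d\nu(y)}{\nu(B(y,\varepsilon))}\le C_n(\varepsilon'/\varepsilon)^n.$$

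Indeed, $B(y',\varepsilon')$ is covered by that many sets of diameter $\varepsilon$, each contributing at most 1 to the inner integral.

It follows that $\ell_R(r)-\ell_{R'}(r)$ is bounded in $L^2$, uniformly in $r$, for any two frames. Likewise $(\ell(r)-\ell(0))/r$ is bounded in $L^2$ for $r\ge1$. The function $\ell(0)$ is integrable, since a lattice quantization of $Y$ has finite entropy. Hence $\ell(r)/r$ is uniformly integrable. By the Dunford–Pettis theorem we can choose $r_j\to\infty$ so that $\ell(r_j)/r_j$ converges weakly in $L^1$ to some $D\ge0$ with $\mathbb ED=d_Y$.

Fix a Banach limit $\operatorname{Lim}$, and set

$$\Delta(R)=\operatorname*{Lim}_j\frac1{r_j}\int_0^{r_j}\mathbb E[\ell_R(r)-\ell(r)]\,dr.$$

**Lemma A1.** *For any two frames, $\Delta(R)-\Delta(R')\le\mathbb E\big[D\log\|R^{-1}R'\|\big]$. In particular, $\Delta$ is continuous under uniform convergence.*

*Proof.* Put $a=\log\|R^{-1}R'\|$, a bounded function. Then $R'B\subset e^aRB$, so $\ell_{R'}(r)\ge\ell_R(r-a)$. Therefore

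$$\int_0^{r_j}(\ell_R-\ell_{R'})\,dr\le\int_{r_j-a}^{r_j}\ell_R\,dr-\int_{-a}^0\ell_R\,dr=a\,\ell(r_j)+O_{L^1}(1).$$

Divide by $r_j$, take expectations and use the weak convergence. ∎

Regard a frame $G$ as carrying vectors at $z$ to vectors at $\varphi_tz$, and put $(G_*R)(\varphi_tz)=G(z)R(z)$. Call $G$ *admissible over $\varphi_t$, with index $\iota(G)$*, if

$$\Delta(G_*R)=\Delta(R)+\iota(G)\quad\text{for every frame }R.$$

The index does not depend on $R$, which is why transient growth will not enter our bounds. We use four properties.

**(P1)** Composites of admissible frames are admissible, and their indices add. A frame that is a uniform limit of admissible frames over $\varphi_t$ is admissible, with the limiting index. This follows from the definition and Lemma A1.

**(P2)** Suppose that on each set $A_i$ of a finite partition, $G$ agrees with a frame $G_i$ admissible over $\varphi_t$. Then $G$ is admissible. To see this, let $R_i$ equal $R$ on $A_i$ and $\mathrm{Id}$ elsewhere. Since $\ell_R$ at $z$ depends on $R$ only through $R(z)$,

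$$\Delta(G_*R)-\Delta(G_*\mathrm{Id})=\sum_i[\Delta(G_{i*}R_i)-\Delta(G_{i*}\mathrm{Id})]=\sum_i\Delta(R_i)=\Delta(R).$$

**(P3)** If $G$ and $G'$ are admissible over $\varphi_t$, then

$$\iota(G')-\iota(G)\le d_Y\sup\log\|GG'^{-1}\|.$$

Indeed, with $R=G^{-1}$ the left side equals $\Delta(G'_*R)-\Delta(\mathrm{Id})$, and Lemma A1 applies.

**(P4)** Let $G^{[t]}$ be admissible over $\varphi_t$ for an unbounded set of $t>0$. Suppose $\|G^{[t]}\|\le e^{Ct}$ and $\limsup t^{-1}\log\|G^{[t]}\|\le\kappa$ almost everywhere. Then

$$\liminf\iota(G^{[t]})/t\ge-\kappa d_Y.$$

Indeed, Lemma A1 gives $\iota(G^{[t]})\ge-\mathbb E[D\log\|G^{[t]}\circ\varphi_{-t}\|]$. The function $(t^{-1}\log\|G^{[t]}\|-\kappa)_+$ is bounded and tends to zero in measure, and by invariance so does its composition with $\varphi_{-t}$.

### A.2 Transport of conditional measures

Let $y_t(z)$ be the $y$-component of $\varphi_tz$. Put $G_t=\partial_yy_t$, and $G_t^P=\partial_yy_t+(\partial_xy_t)P$ for a field $P$ of $m\times n$ matrices.

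**Lemma A2.** *Suppose $I<\infty$.*

*(a) For $-\tau_-<t<\tau_+$, $I_t$ is finite and $G_t$ is admissible, with $\iota(G_t)=I_t-I$.*

*(b) Suppose $X$ has a density. For each $p$ there is $t_0>0$ such that $G_t^P$ is admissible whenever $|t|\le t_0$ and $P$ is measurable with $\|P\|\le p$.*

*Proof.* Take $P$ constant at first, with $P=0$ in case (a), and write $G=G^P_t$. Let $U=X-PY$, and let $\nu_u^t$ be the conditional law of $Y_t$ given $U=u$. It is the image of $\nu_u^0$ under

$$\psi_u(y)=y_t(u+Py,y),\qquad (u+Py,y)\in A.$$

These maps are uniformly bi-Lipschitz, and $G$ is a frame. In case (a) this is Lemma 1. In case (b) it holds because $\psi_u-\mathrm{Id}$ has Lipschitz constant $O(|t|)$ and $G=\mathrm{Id}+O(|t|)$. Uniform continuity of $DF$ gives, uniformly,

$$\psi_u(\tilde y)-\psi_u(y)=G(z)(\tilde y-y)+o(|\tilde y-y|).$$

For a simple frame $R$, define

$$j_t(R,r)=\log\frac{\nu_U^t(\mathcal E)}{\nu(\mathcal E)},\qquad\mathcal E=Y_t+e^{-r}R(\varphi_tz)B.$$

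Apply the Besicovitch differentiation theorem [19, Ch. 2] to each of the finitely many ellipsoid shapes. As $r\to\infty$, $j_t(R,r)$ converges almost surely to $i_t=\log(d\nu_U^t/d\nu)(Y_t)$, read as $+\infty$ on the singular part. The limit does not depend on $R$, and $\mathbb Ei_t=I(U;Y_t)$.

Given a small $\delta>0$, choose simple frames $R^\pm$ for which $(G_*R)^{-1}R^\pm$ is within $\delta/3$ of $(1\pm\delta)\mathrm{Id}$. For large $r$, the map $\psi_U$ sends points of $Y+e^{-r}RB$ into $Y_t+e^{-r}R^+B$. Because it is bi-Lipschitz, every point that it sends into $Y_t+e^{-r}R^-B$ lies in $Y+e^{-r}RB$. Comparing conditional masses gives

$$\begin{aligned}\ell_{R^+}(r)\circ\varphi_t-\ell_R(r)&\le j_t(R^+,r)-j_0(R,r),\\ \ell_{R^-}(r)\circ\varphi_t-\ell_R(r)&\ge j_t(R^-,r)-j_0(R,r).\end{aligned}\tag{8}$$

*Case (a).* We use the Besicovitch maximal inequality [19, Ch. 2]. For probability measures $\sigma,\sigma'$ and a fixed centered ellipsoid $\mathcal E_0$, it states that

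$$\sigma\Big\{y:\sup_\varepsilon\frac{\sigma'(y+\varepsilon\mathcal E_0)}{\sigma(y+\varepsilon\mathcal E_0)}>s\Big\}\le\frac{C_n}s.$$

Taking $(\sigma,\sigma')=(\nu^t_u,\nu)$ shows that the negative parts of $j_t$ have an integrable supremum over $r$.

Taking $(\sigma,\sigma')=(\nu,\nu_u^t)$ shows that the maximal ratio $H$, replaced by 1 where it is smaller, satisfies $\int\sqrt H\,d\nu\le C$ for every $u$. The variational inequality for relative entropy then gives $\mathbb E\log\sqrt H\le I_t+\log C$. So the positive parts are also dominated whenever $I_t<\infty$. In particular, $\mathbb Ej_0\to I$.

The left sides of (8) have bounded expectations, by invariance and the $L^2$ bound of A.1. The second line and Fatou's lemma therefore give $I_t<\infty$. Dominated convergence in both lines now yields

$$\Delta(R^+)-\Delta(R)\le I_t-I\le\Delta(R^-)-\Delta(R).$$

Let $\delta\to0$, and pass to general $R$ by continuity.

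*Case (b).* Since $I<\infty$ and $X$ has a density, $\mu\ll\mathrm{Leb}\otimes\nu$. For small $|t|$ and fixed $Y_t$, the variable $U$ is a bi-Lipschitz function of $X_t$ on the corresponding slice of $A$, because it differs from $X_t$ by a function with Lipschitz constant $O(|t|)$. So the law of $(U,Y_t)$ is also absolutely continuous with respect to $\mathrm{Leb}\otimes\nu$. Hence $i_0$ and $i_t$ are finite almost surely.

Take two simple frames $R_1,R_2$. Subtract the second line of (8) for $R_2$ from the first line for $R_1$. The right side tends to zero almost surely and the left side is bounded in $L^2$, so the expectation of the left side has $\limsup\le0$. Letting $\delta\to0$ gives

$$\Delta(G_*R_1)-\Delta(R_1)\le\Delta(G_*R_2)-\Delta(R_2).$$

By symmetry and continuity, $G$ is admissible. Properties (P2) and (P1) extend this to measurable $P$. ∎

### A.3 Bounds on the information flow

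*Proof of Proposition 1.* A tangent vector with $\xi(0)=0$ has $|\xi(h)|=O(|h|)\,|\eta(0)|$, so $G_h=\Psi_h+O(h^2)$ uniformly. The $N$-fold composite of $G_{t/N}$ therefore converges uniformly to $\Psi_t$, which is admissible by (P1). Its index is additive in $t$, and is $O(|t|)$ by Lemma A1. Thus $\iota(\Psi_t)=Tt$ for some number $T$.

By Lemma A2 and (P3), $I_h-I=Th+O(h^2)$ for both signs of $h$. So $T$ is the derivative of $I_t$ at zero. Statement (b) is (P4) applied to $\Psi_t$.

For (a), fix $t<\tau_+$ and let $0\le s<s+h\le t$. For a tangent vector with $\xi(0)=0$, Lemma 1 gives $|g_x\xi|\le q_+|\eta|$. Variation of constants then gives

$$|\eta(s+h)-\Psi_h(\varphi_sz)\eta(s)|\le\big(hq_+(s)+O(h^2)\big)|\eta(s+h)|.$$

Apply (P3) with $G'=G_{s+h}$ and $G=(\Psi_h\circ\varphi_s)G_s$ to obtain

$$I_{s+h}-I_s\le Th+d_Yhq_+(s)+O(h^2).$$

Sum over a partition of $[0,t]$ and let $h\to0$. ∎

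*Proof that $T\ge(\lambda-\lambda_0)d_Y$ in Theorem 3.* For sporadic coupling, the error after $N$ intervals is given by the $N$-fold composite of $G_h$. By (P1), (P4) and Proposition 1(a),

$$\lambda hd_Y\le\iota(G_h)=I_h-I\le Th+d_YQ_+(h).$$

For diffusive coupling, the error obeys the variational equation with $f_x$ replaced by $f_x-K$. Consider solutions with $\xi(0)=0$, and write $\eta(s)=M_s\eta(0)$ and $\xi(s)=P_s\eta(s)$. Lemma 1 applies with $2\alpha_+$ replaced by $-K'$. The corresponding solution $q$ stays below $\lambda_0$, the smaller root of $\beta^2-K'q+q^2$. So $M_s$ is a frame and $\beta\|P_s\|\le\lambda_0$ for all $s\ge0$.

The matrix $P_s$ solves a Riccati equation with bounded coefficients, so it is uniformly Lipschitz in $s$. At the point $\varphi_sz$, both $M_{s+h}M_s^{-1}$ and $G_h^{P_s}$ therefore equal

$$\Psi_h+\Big(\int_s^{s+h}g_x(\varphi_{s'}z)\,ds'\Big)P_s+O(h^2).$$

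By Lemma A2(b) and (P3), $G_h^{P_s}$ is admissible with index at most $h(T+d_Y\lambda_0)+O(h^2)$. Composing these frames and letting $h\to0$ shows that $M_t$ is admissible, with $\iota(M_t)\le t(T+d_Y\lambda_0)$. Since $M_t$ is a block of the error propagator, (P4) gives $\lambda d_Y\le T+d_Y\lambda_0$. ∎

### A.4 Chaotic examples that approach the bounds

Consider (6) with $0\le\lambda<\beta$. In linear coordinates $\zeta$ that make the Gaussian density $\varrho$ standard, the flow is a rotation $\mathcal R_t$. The analytic field $V=\varrho^{-1}\nabla^\perp(\zeta_1\zeta_2\varrho^2)$ preserves the Gaussian and decays rapidly. Its time-$\delta$ map $S$ moves points outward along one axis and inward along the other.

On each circle $|\zeta|=s$, the function $|S\zeta|$ is thus analytic and takes values on both sides of $s$. It carries arc length to a measure equivalent to Lebesgue measure on an interval around $s$. A rotation-invariant set that is $S$-invariant must then have an indicator that is locally constant almost everywhere, so it has measure 0 or 1.

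Now adjoin to $x$ the variables of a slow smooth flow containing a suspended two-symbol horseshoe, with the fair Bernoulli measure. Choose its constant return time $t_1$ so that $\mathcal R_{t_1}$ is an irrational rotation. During passages with the second symbol, add to $\dot\zeta$ the field $V$, carried along by $\mathcal R_t$ and multiplied by a smooth pulse of integral $\delta$. The two return maps of $\zeta$ are $\mathcal R_{t_1}$ and $\mathcal R_{t_1}\circ S$.

Kakutani's theorem [20] states that independent random iteration of measure-preserving maps gives an ergodic skew product when the maps have no common nontrivial invariant set. So the product measure is ergodic. It has positive entropy, and $I(X;Y)$ is unchanged.

The new terms in $DF$ are $O(\delta+1/t_1)$. As they vanish, $\beta$ and the synchronization rates tend to their former values, and $|\alpha_\pm|\le\lambda+o(1)$. Taking $\lambda/\beta$ small shows that the leading term $\lambda^2/2\beta^2$ in (4) is optimal for ergodic chaotic systems. Taking $\lambda=0$ shows the same for the thresholds of Theorem 3.
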